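\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm I}
\newcommand{\tp}{\mathsf T}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bl}{\bar\lambda}
\newcommand{\K}{\mathbf K}

\title[Reciprocal sums on the projective plane and the torus]
{Sharp reciprocal sums of Laplace eigenvalues on the projective plane and the equilateral torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

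\begin{document}

\begin{abstract}
Let $g$ be a smooth metric on the real projective plane, and let $\bl_1\leq\bl_2\leq\cdots$ be its positive Laplace eigenvalues multiplied by its area. We prove that
\[
 \frac1{\bl_1}+\frac1{\bl_2}+\frac1{\bl_3}+\frac1{\bl_4}\geq\frac{4}{12\pi},
\]
with equality only for round metrics. Thus the Li--Yau bound $\bl_1\leq12\pi$ holds for the harmonic mean of four eigenvalues. The corresponding inequality is proved in the conformal class of the equilateral torus. For metrics whose center of mass in the first eigenspace is small, we obtain the sharp inequality for the whole first cluster: five terms on the projective plane and six on the torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian surface of area $A_g$. The spectrum of $-\Delta_g$, repeated according to multiplicity, is
\[
 0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\cdots,
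\]
and $\bl_j(g)=\lambda_j(g)A_g$ is invariant under scaling. All metrics below are smooth.

\subsection{The Hersch and Li--Yau inequalities}
Hersch \cite{Hersch} proved that every metric on $\Sph^2$ satisfies
\begin{equation}\label{eq:hersch}
 \frac1{\bl_1}+\frac1{\bl_2}+\frac1{\bl_3}\geq\frac3{8\pi},
\end{equation}
with equality only for round metrics. The number of terms is the multiplicity of the first round eigenvalue. Berger \cite{Berger} took up the problem of extending this theorem to other manifolds, and Yang and Yau \cite{YangYau} obtained a three-term bound, in general not sharp, on every orientable surface.

For the first eigenvalue alone, sharp extensions are classical. Li and Yau \cite{LiYau} proved $\bl_1\leq12\pi$ on $\RP^2$. Their conformal volume method shows that a surface minimally immersed in a sphere by first eigenfunctions maximizes $\bl_1$ in its conformal class; see also \cite{ElSoufiIlias,MontielRos}. This applies to the flat equilateral torus, where $\bl_1=8\pi^2/\sqrt3$. Nadirashvili \cite{Nadirashvili} showed that this torus is maximal among all tori. The suprema of the higher eigenvalues on $\RP^2$ were found by Nadirashvili and Penskoi \cite{NP} for $\bl_2$ and by Karpukhin \cite{Karpukhin} in general.

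\subsection{Reciprocal sums beyond the sphere}
The first eigenvalue of the round projective plane has multiplicity five. The exact counterpart of \eqref{eq:hersch} is therefore
\begin{equation}\label{eq:five}
 \sum_{j=1}^5\frac1{\bl_j(g)}\geq\frac5{12\pi}
 \qquad\text{for every metric $g$ on }\RP^2 .
\end{equation}
To our knowledge, \eqref{eq:five} is open. The analogous six-term statement for all tori is false: the sum equals $3\sqrt3/(4\pi^2)$ for the flat equilateral torus and only $5/(4\pi^2)$ for the flat square torus. It remains meaningful within the equilateral conformal class.

The obstacle is anisotropy. A M\"obius transformation of $\Sph^2$ preserves the Dirichlet energy of each coordinate function. A M\"obius transformation applied to a minimal surface in a larger sphere does not increase the total energy, but it can increase the energy of individual coordinates.

Anisotropy is also the difficulty in the conjecture of Ashbaugh and Benguria \cite{AB} on the first $n$ Neumann eigenvalues of a domain in $\R^n$. Xia and Wang \cite{XiaWang} proved the version with $n-1$ terms, and He, Li and Tang \cite{HeLiTang} recently proved the conjecture by comparing mass and energy as matrices. For closed manifolds, the closest work is that of Wang and Zeng \cite{WZ1,WZ2}. They prove sharp reciprocal-sum inequalities in conformal classes that admit a minimal immersion by first eigenfunctions, and a sharp four-term inequality for the Clifford torus. We claim no novelty for sums of at most three terms.

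\subsection{Main results}
We prove the sharp inequality with four terms on the projective plane, for all metrics, and in the equilateral conformal class.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Every metric $g$ on $\RP^2$ satisfies
\[
 \sum_{j=1}^4\frac1{\bl_j(g)}\geq\frac{4}{12\pi}.
\]
Equality holds if and only if $g$ has constant curvature.
\item[(b)] Every metric $g$ on $\T^2$ that is conformal to the flat equilateral metric satisfies
\[
 \sum_{j=1}^4\frac1{\bl_j(g)}\geq\frac{4\sqrt3}{8\pi^2}.
\]
Equality holds if and only if $g$ is flat.
\end{enumerate}
\end{theorem}

The proof bounds the energy matrix of a M\"obius image in terms of the area lost under the transformation. That loss, weighted by a known lower bound for $1/\bl_4$, pays for the anisotropy.

To state the result for the whole cluster, let $Y:M\to\Sph^{N-1}$ be the standard minimal immersion by first eigenfunctions, with $N=5$ for $\RP^2$ and $N=6$ for the equilateral torus. Let $g_0$ be the induced metric. For $g$ conformal to $g_0$, put
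\[
 m(g)=\frac1{A_g}\int_MY\,dA_g\in\R^N .
\]

\begin{theorem}\label{thm:full}
For each of the two surfaces there is $\varepsilon>0$ with the following property. If $g$ is conformal to $g_0$ and $|m(g)|\leq\varepsilon$, then
\[
 \sum_{j=1}^N\frac1{\bl_j(g)}\geq\frac N{\bl_1(g_0)} .
\]
Equality holds if and only if $g$ is a constant multiple of $g_0$.
\end{theorem}

\begin{remark}
The hypothesis restricts only $N$ moments of the area measure, so $g$ need not be close to $g_0$. We have not been able to remove it. In particular, \eqref{eq:five} is not proved here for arbitrary metrics.
\end{remark}

The power-mean inequality turns Theorem~\ref{thm:main} into a statement about higher moments.

\begin{corollary}
For every metric $g$ on $\RP^2$ and every $p\geq1$,
\[
 \sum_{j=1}^4\bl_j(g)^{-p}\geq4(12\pi)^{-p},
\]
with equality if and only if $g$ has constant curvature.
\end{corollary}

The hypothesis of Theorem~\ref{thm:full} can be checked from the spectrum or from symmetry.

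\begin{corollary}\label{cor:five}
There is $\delta>0$ such that the inequality in \eqref{eq:five} holds for every metric on $\RP^2$ with $\bl_1(g)\geq12\pi-\delta$. It also holds for every metric whose isometry group contains the alternating group $A_4$.
\end{corollary}

Section~\ref{sec:models} describes the two immersions and estimates the moments of their normal projections. Section~\ref{sec:tools} contains the spectral tools, and Section~\ref{sec:mobius} computes the energy matrix of a M\"obius image. The inequalities of Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof} and their equality cases in Section~\ref{sec:equality}. Section~\ref{sec:full} proves Theorem~\ref{thm:full} and Corollary~\ref{cor:five}.

\section{The model immersions and their normal moments}\label{sec:models}

\subsection{The two immersions}
Identify $\R^5$ with the space of trace-free symmetric $3\times3$ matrices, with inner product $b\cdot c=\frac23\tr(bc)$. The Veronese immersion of $\RP^2=\Sph^2/\{\pm1\}$ is
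\[
 Y(x)=\tfrac32\bigl(xx^\tp-\tfrac13\Id\bigr).
\]
The induced metric $g_0$ is three times the unit round metric. It has area $A_0=6\pi$ and curvature $k_0=1/3$. By uniformization, every metric on $\RP^2$ is isometric to one conformal to $g_0$.

The equilateral torus is
$\{\theta\in(\R/2\pi\mathbb Z)^3:\theta_1+\theta_2+\theta_3=0\}$,
immersed in $\mathbb C^3=\R^6$ by
\[
 Y(\theta)=\tfrac1{\sqrt3}\bigl(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}\bigr).
\]
Here $A_0=4\pi^2/\sqrt3$ and $k_0=0$.

From now on $M$ is either surface. The operators $\nabla$ and $\Delta$ refer to $g_0$, and
\[
 \av h=\frac1{A_0}\int_Mh\,dA_{g_0},\qquad y_b=b\cdot Y\quad(b\in\R^N).
\]
In both cases $\bl_1(g_0)=2A_0$ and
\begin{equation}\label{eq:basic}
 |Y|=1,\qquad \Delta Y=-2Y,\qquad \av{YY^\tp}=\frac1N\Id,\qquad Y(p)\cdot Y(q)\geq-\frac12\quad(p,q\in M).
\end{equation}

\subsection{Normal moments}
At each point of $M$, write $b=y_bY+b^\top+b^\perp$, where $b^\top$ is tangent to the surface and $b^\perp$ is orthogonal to the surface and to $Y$. We identify $b^\top$ with $\nabla y_b$. Then
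\begin{equation}\label{eq:normal}
 b^\perp\cdot c^\perp=b\cdot c-y_by_c-\nabla y_b\cdot\nabla y_c .
\end{equation}
By \eqref{eq:basic},
\begin{equation}\label{eq:second}
 \av{b^\top\cdot c^\top}=\frac2N\,b\cdot c,\qquad
 \av{b^\perp\cdot c^\perp}=\nu\,b\cdot c,\qquad \nu:=1-\frac3N .
\end{equation}
Thus $\nu=2/5$ on $\RP^2$ and $\nu=1/2$ on the torus.

Multiplying $\Delta(y_by_c)=-4y_by_c+2\nabla y_b\cdot\nabla y_c$ by $y_a$ and integrating gives
\begin{equation}\label{eq:third}
 \av{y_a\,b^\top\cdot c^\top}=\av{y_ay_by_c},\qquad
 T(a,b,c):=\av{y_a\,b^\perp\cdot c^\perp}=-2\av{y_ay_by_c}.
\end{equation}
In particular, $T$ is symmetric in its three arguments. We also set
\[
 R(a,b)=\av{y_a^2|b^\perp|^2-y_ay_b\,a^\perp\cdot b^\perp}.
\]

\begin{lemma}\label{lem:moments}
On either surface, for all $a,b,c\in\R^N$,
\begin{align}
 |T(a,b,c)|&\leq\tfrac27\,\nu\,|a||b||c|,\label{eq:T}\\
 R(a,b)&\leq\tfrac5{14}\,\nu\,\bigl(|a|^2|b|^2-(a\cdot b)^2\bigr),\label{eq:R}\\
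 \av{y_a^2|a^\perp|^2}&\leq\tfrac15\,\nu\,|a|^4.\label{eq:Q}
\end{align}
\end{lemma}

\begin{proof}
We begin with reductions common to both surfaces. Since $T(a,\cdot,\cdot)$ is a symmetric bilinear form, it suffices to prove \eqref{eq:T} for unit vectors with $b=c$.

Put
\[
 \alpha=\av{y_a^2|\nabla y_b|^2},\qquad
 \gamma=\av{y_ay_b\,\nabla y_a\cdot\nabla y_b}.
\]
Integrating the divergence of $y_a^2y_b\nabla y_b$ yields
\begin{equation}\label{eq:parts}
 \alpha+2\gamma=2\av{y_a^2y_b^2}.
\end{equation}
Hence $\alpha$ is symmetric in $a$ and $b$. Together with \eqref{eq:normal}, this gives
\begin{equation}\label{eq:Rformula}
 R(a,b)=\frac{|a|^2|b|^2-(a\cdot b)^2}N-(\alpha-\gamma),\qquad
 \alpha-\gamma=\frac12\av{|y_a\nabla y_b-y_b\nabla y_a|^2}.
\end{equation}
Both sides of \eqref{eq:R} are therefore unchanged when a multiple of $a$ is added to $b$, and it suffices to treat orthonormal $a,b$. Finally, \eqref{eq:normal} and \eqref{eq:parts} with $b=a$ give
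\begin{equation}\label{eq:Qformula}
 \av{y_a^2|a^\perp|^2}=\frac{|a|^4}N-\frac53\av{y_a^4}.
\end{equation}

\emph{The projective plane.} Here $y_b=x^\tp bx$ and
$|\nabla y_b|^2=\frac43(x^\tp b^2x-y_b^2)$.
A trace-free $3\times3$ matrix satisfies $\tr b^4=\frac12(\tr b^2)^2$. The standard moments of the uniform measure on $\Sph^2$ give
\begin{gather*}
 \av{y_ay_b^2}=\frac{8\tr(ab^2)}{105},\qquad
 \av{y_a^2\,x^\tp b^2x}=\frac{2\tr a^2\tr b^2+8\tr(a^2b^2)}{105},\\
 \av{y_a^4}=\frac{12(\tr a^2)^2+48\tr a^4}{945}=\frac3{35}|a|^4 .
\end{gather*}
By \eqref{eq:Qformula}, the left side of \eqref{eq:Q} is $\frac2{35}|a|^4=\frac17\nu|a|^4$.

If $|a|=|b|=1$, then $\tr a^2=\tr b^2=3/2$, and the trace-free part of $b^2$ has squared Hilbert--Schmidt norm $\frac16(\tr b^2)^2=3/8$. So $|\tr(ab^2)|\leq3/4$ and
$|T(a,b,b)|\leq4/35=\frac27\nu$.

Suppose also that $a\cdot b=0$. Polarizing the formula for $\av{y_a^4}$ gives $\av{y_a^2y_b^2}=1/35$. The coefficient of $t^2$ in $\tr(a+tb)^4=\frac12(\tr(a+tb)^2)^2$ gives
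\[
 4\tr(a^2b^2)+2\tr(abab)=\frac94 .
\]
Since $\tr(abab)\leq\tr(a^2b^2)$, we get $\tr(a^2b^2)\geq3/8$. Consequently
\[
 \alpha\geq\frac43\Bigl(\frac1{14}-\frac1{35}\Bigr)=\frac2{35},\qquad
 \alpha-\gamma=\frac32\alpha-\frac1{35}\geq\frac2{35}.
\]
Thus $R(a,b)\leq\frac15-\frac2{35}=\frac17=\frac5{14}\nu$.

\emph{The torus.} By \eqref{eq:Rformula}, $R(a,b)\leq\frac16<\frac5{14}\nu$ for orthonormal $a,b$. For unit vectors $a,b\in\mathbb C^3$, orthogonality of characters gives
\begin{gather*}
 \av{y_ay_b^2}=\frac1{6\sqrt3}\operatorname{Re}(a_1b_2b_3+b_1a_2b_3+b_1b_2a_3),\\
 \av{y_a^4}=\frac1{24}\sum_j|a_j|^4+\frac16\sum_{j<k}|a_j|^2|a_k|^2\geq\frac1{24}.
\end{gather*}
Since $\sum_{j<k}|b_j|^2|b_k|^2\leq1/3$, the first formula implies
$|T(a,b,b)|\leq\frac19<\frac27\nu$.
The second and \eqref{eq:Qformula} imply
$\av{y_a^2|a^\perp|^2}\leq\frac7{72}<\frac15\nu$.
\end{proof}

\section{Variational and spectral tools}\label{sec:tools}

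Fix a metric $g=\varphi g_0$, and put
\[
 d\mu=\frac{dA_g}{A_g},\qquad x_j=\frac{2A_0}{\bl_j(g)} .
\]
The sequence $x_j$ is nonincreasing. In both parts of Theorem~\ref{thm:main}, the inequality to be proved is $x_1+x_2+x_3+x_4\geq4$.

The \emph{energy matrix} of a smooth map $\Psi:M\to\R^N$ is
\[
 \K(\Psi)_{ij}=\av{\nabla\Psi_i\cdot\nabla\Psi_j}.
\]
The next lemma is the rotation argument used in \cite{AB,XiaWang}.

\begin{lemma}\label{lem:rotation}
Let $\Psi:M\to\Sph^{N-1}$ be smooth with $\int_M\Psi\,d\mu=0$. There is an orthonormal basis $e_1,\dots,e_N$ of $\R^N$ such that
\begin{equation}\label{eq:rotation}
 2\leq\sum_{j=1}^Nx_j\,e_j^\tp\K(\Psi)e_j .
\end{equation}
If $\Psi=Y$ and equality holds, then $\varphi$ is constant.
\end{lemma}

\begin{proof}
Let $u_1,u_2,\dots$ be orthogonal eigenfunctions for $\lambda_1(g),\lambda_2(g),\dots$. Choose unit vectors $e_N,e_{N-1},\dots,e_1$ in turn, so that $e_j$ is orthogonal to $e_{j+1},\dots,e_N$ and $e_j\cdot\Psi$ is orthogonal to $u_1,\dots,u_{j-1}$ in $L^2(\mu)$. Each step imposes only $N-1$ linear conditions.

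The function $e_j\cdot\Psi$ also has mean zero. The Rayleigh principle and the conformal invariance of the Dirichlet integral give
\[
 \int_M(e_j\cdot\Psi)^2\,d\mu\leq\frac{x_j}2\,e_j^\tp\K(\Psi)e_j .
\]
Summing over $j$ proves \eqref{eq:rotation}.

If $\Psi=Y$ and equality holds, then $y_{e_1}$ is a first eigenfunction of $g$. Hence $2y_{e_1}=\lambda_1(g)\varphi\,y_{e_1}$. The set $\{y_{e_1}\neq0\}$ is dense, so $\varphi$ is constant.
\end{proof}

We use two published bounds for higher eigenvalues. Karpukhin \cite{Karpukhin} proved that every metric on $\RP^2$ satisfies
\[
 \bl_k\leq4\pi(2k+1)\qquad(k\geq1).
\]
Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP} proved that every metric on a closed orientable surface of genus $h$ satisfies
\[
 \bl_k\leq8\pi k\Bigl\lfloor\frac{h+3}2\Bigr\rfloor\qquad(k\geq1).
\]
With $k=4$, these give
\begin{equation}\label{eq:tail}
 x_4\geq\frac13\quad\text{on }\RP^2,\qquad
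 x_4\geq\frac{\pi}{8\sqrt3}>\frac16\quad\text{on the torus}.
\end{equation}

\section{M\"obius centering and the energy matrix}\label{sec:mobius}

\subsection{The centered map}
For $a\in\R^N$ with $r=|a|<1$, set
\[
 s=\sqrt{1-r^2},\qquad D=1+y_a,\qquad S_a=s\Id+\frac{aa^\tp}{1+s},\qquad
 \Phi_a=\frac{S_aY+a}{D}.
\]
We have $S_aa=a$ and $S_a^2=s^2\Id+aa^\tp$. The map $\Phi_a$ is the composition of $Y$ with a M\"obius transformation of $\Sph^{N-1}$, and it induces the metric $s^2D^{-2}g_0$.

If $a$ tends to a unit vector $\xi$, then $\Phi_a\to\xi$ outside the $\mu$-null set $\{Y=-\xi\}$. So $a\mapsto\int_M\Phi_a\,d\mu$ extends continuously to the closed unit ball and is the identity on its boundary. By Brouwer's theorem, there is an $a$ with $|a|<1$ and
\begin{equation}\label{eq:center}
 \int_M\Phi_a\,d\mu=0 .
\end{equation}
This is the centering argument of \cite{Hersch,LiYau}.

\subsection{Two energy identities}
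Fix any $a$ in the open unit ball and any unit vector $e$. Put
\[
 \ell=S_ae,\qquad c=a\cdot e=a\cdot\ell,\qquad f=e\cdot\Phi_a=\frac{y_\ell+c}{D}.
\]
Then $|f|\leq1$ and $|\ell|^2=s^2+c^2$. Define
\[
 W=\av{\frac{|a^\perp|^2}{D^2}},\qquad
 J=\av{\frac{|\ell^\perp|^2-f\,\ell^\perp\cdot a^\perp}{D^2}} .
\]
Since $0<D\leq2$, \eqref{eq:second} gives
\begin{equation}\label{eq:Wlower}
 W\geq\frac{\nu r^2}4 .
\end{equation}

The first identity below expresses the conformal invariance of the Willmore energy, as used in \cite{LiYau}. It says that $W$ is the fraction of area lost. The second is its refinement to a single coordinate.

\begin{proposition}\label{prop:identity}
With this notation,
\begin{equation}\label{eq:identities}
 \tr\K(\Phi_a)=2(1-W),\qquad e^\tp\K(\Phi_a)e=\frac23(1-W-J).
\end{equation}
\end{proposition}

\begin{proof}
From $\Delta D=-2(D-1)$ and $|\nabla D|^2=r^2-(D-1)^2-|a^\perp|^2$ we obtain
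\[
 \Delta\log D=-1+\frac{s^2+|a^\perp|^2}{D^2}.
\]
Hence $\av{s^2/D^2}=1-W$. Since $|\nabla\Phi_a|^2=2s^2/D^2$, the first identity follows.

For the second, consider the vector-valued function $v=\ell-fa$. The relation $Df=y_\ell+c$ gives
\[
 D\nabla f=v^\top,\qquad v\cdot Y=f-c .
\]
Moreover, $|v|^2=(f-c)^2+s^2(1-f^2)$. Therefore
\begin{equation}\label{eq:grad}
 D^2|\nabla f|^2=s^2(1-f^2)-|v^\perp|^2 .
\end{equation}
Applying $\Delta$ to $Df=y_\ell+c$ gives
$D^2\Delta f=-2D\,v\cdot Y-2a^\top\cdot v^\top$, and
\begin{align*}
 a^\top\cdot v^\top
 &=(c-fr^2)-(D-1)(f-c)-a^\perp\cdot v^\perp\\
 &=s^2f-D(f-c)-a^\perp\cdot v^\perp .
\end{align*}
Thus
\begin{equation}\label{eq:lap}
 D^2\Delta f=-2s^2f+2a^\perp\cdot v^\perp .
\end{equation}
Combining \eqref{eq:grad} and \eqref{eq:lap}, and using $v+fa=\ell$, we find
\[
 |\nabla f|^2-\frac12f\Delta f=\frac{s^2-\ell^\perp\cdot v^\perp}{D^2}.
\]
The average of the left side is $\frac32\av{|\nabla f|^2}$, and that of the right side is $1-W-J$.
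\end{proof}

\section{Proof of the inequalities in Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A uniform bound for the normal term}
By Proposition~\ref{prop:identity}, an upper bound for the energy matrix amounts to a lower bound for $J$. Adding $W/4$ makes the integrand of $J$ nonnegative. We can then replace the singular powers of $D$ by tangent lines and apply Lemma~\ref{lem:moments}.

\begin{proposition}\label{prop:normal}
For all $|a|<1$ and $|e|=1$,
\[
 J+\frac14W\geq0,\qquad J+\frac{11}8W>\frac58\,\nu .
\]
\end{proposition}

\begin{proof}
Set
\[
 P=D\Bigl(|\ell^\perp|^2+\frac14|a^\perp|^2\Bigr)-(y_\ell+c)\,\ell^\perp\cdot a^\perp .
\]
Since $|y_\ell+c|\leq D$, we have
$P\geq D\bigl(|\ell^\perp|-\frac12|a^\perp|\bigr)^2\geq0$.
Also $J+\frac14W=\av{P/D^3}$, which proves the first assertion.

Write $T(a,a,a)=\nu\tau$, so that $\tau\leq\frac27r^3$ by \eqref{eq:T}. We average $P$ using \eqref{eq:second} and \eqref{eq:third}. The two terms $T(a,\ell,\ell)$ cancel, and $|\ell|^2-c^2=1-r^2$. Hence
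\begin{equation}\label{eq:P0}
 \frac{\av P}{\nu}=1-\frac34r^2+\frac\tau4 .
\end{equation}
In the same way,
\[
 \av{Py_a}=T(a,\ell,\ell-ca)+R(a,\ell)+\frac14\av{y_a^2|a^\perp|^2}+\frac{\nu\tau}4 .
\]
To estimate these terms, note that
\[
 |\ell-ca|^2=s^2(1-c^2),\qquad
 |a|^2|\ell|^2-c^2=s^2(r^2-c^2)\leq r^2-r^4 .
\]
Since $rs\leq1/2$,
\[
 |a||\ell||\ell-ca|=rs\sqrt{(s^2+c^2)(1-c^2)}\leq\frac{1+s^2}4=\frac{2-r^2}4 .
\]
Lemma~\ref{lem:moments} now gives
\begin{equation}\label{eq:P1}
\begin{aligned}
 \frac{\av{Py_a}}{\nu}
 &\leq\frac{2-r^2}{14}+\frac5{14}(r^2-r^4)+\frac{r^4}{20}+\frac\tau4\\
 &=\frac17+\frac27r^2-\frac{43}{140}r^4+\frac\tau4 .
\end{aligned}
\end{equation}

The convex functions $D^{-3}$ and $D^{-2}$ lie above their tangent lines at $D=5/4$ and $D=6/5$, respectively:
\[
 D^{-3}\geq\frac{256}{625}(2-3y_a),\qquad D^{-2}\geq\frac{25}{108}(4-5y_a).
\]
Multiply the first inequality by $P$ and the second by $\frac98|a^\perp|^2$, and average. By \eqref{eq:P0} and \eqref{eq:P1},
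\[
 \frac1\nu\Bigl(J+\frac{11}8W\Bigr)
 \geq\frac{256}{625}\Bigl(\frac{11}7-\frac{33}{14}r^2+\frac{129}{140}r^4-\frac\tau4\Bigr)
 +\frac{25}{96}(4r^2-5\tau).
\]
Insert $\tau\leq\frac27r^3$ and round each coefficient downward. The right side is at least
\begin{equation}\label{eq:poly}
 0.643+0.076\,r^2-0.402\,r^3+0.377\,r^4 .
\end{equation}
The inequality of arithmetic and geometric means gives
\[
 r^3\leq\frac13r^2+\frac34r^4,\qquad r^3\leq\frac2{27}+\frac98r^4 .
\]
Adding these with weights $0.222$ and $0.18$ yields
\[
 0.402\,r^3\leq\frac1{75}+0.074\,r^2+0.369\,r^4 .
\]
So \eqref{eq:poly} is at least $0.643-\frac1{75}>\frac58$.
\end{proof}

\subsection{The bound for the energy matrix}
Put $\beta=1/2$ on $\RP^2$ and $\beta=1/5$ on the torus. Then \eqref{eq:tail} gives, in both cases,
\begin{equation}\label{eq:tailbeta}
 (1+\beta)x_4\geq\beta .
\end{equation}

\begin{proposition}\label{prop:matrix}
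For all $|a|<1$ and $|e|=1$,
\[
 2\,e^\tp\K(\Phi_a)e<1+\beta W .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:identities}, the claim is equivalent to
\[
 J+\Bigl(1+\frac34\beta\Bigr)W>\frac14 .
\]
On $\RP^2$, where $\nu=2/5$, this is the second assertion of Proposition~\ref{prop:normal}. On the torus, where $\nu=1/2$, its two assertions give
\[
 J+\frac{23}{20}W=\frac15\Bigl(J+\frac14W\Bigr)+\frac45\Bigl(J+\frac{11}8W\Bigr)
 >\frac45\cdot\frac5{16}=\frac14 . \qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Choose $a$ satisfying \eqref{eq:center}. Let $e_1,\dots,e_N$ be the basis given by Lemma~\ref{lem:rotation} for $\Phi_a$, and put
\[
 \kappa_j=e_j^\tp\K(\Phi_a)e_j,\qquad S=\sum_{j=1}^4x_j,\qquad E=S-4x_4\geq0 .
\]
Suppose that $S\leq4$. Then \eqref{eq:tailbeta} implies
\[
 \beta E-4x_4\leq4\beta-4(1+\beta)x_4\leq0 .
\]
Using $x_j\leq x_4$ for $j\geq4$, the trace identity in \eqref{eq:identities}, and Proposition~\ref{prop:matrix}, we obtain
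\begin{equation}\label{eq:chain}
\begin{aligned}
 4&\leq2\sum_{j=1}^Nx_j\kappa_j\\
 &\leq2\sum_{j=1}^3(x_j-x_4)\kappa_j+4x_4(1-W)\\
 &\leq E(1+\beta W)+4x_4(1-W)\\
 &=S+W(\beta E-4x_4)\leq S .
\end{aligned}
\end{equation}
Hence $S<4$ is impossible. This proves both inequalities in Theorem~\ref{thm:main}.

\section{Equality and rigidity}\label{sec:equality}

If $g$ is a constant multiple of $g_0$, then $x_1=\dots=x_N=1$ and equality holds.

Conversely, let $S=4$. Every step in \eqref{eq:chain} is then an equality. Proposition~\ref{prop:matrix} is strict, so equality in the third line forces $E=0$. Thus $x_4=1$, and equality in the last line gives $W=0$. By \eqref{eq:Wlower}, $a=0$ and $\Phi_a=Y$.

Equality in the first line and Lemma~\ref{lem:rotation} now show that $\varphi$ is constant. This completes the proof of Theorem~\ref{thm:main}.

\section{The whole first cluster}\label{sec:full}

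To include all $N$ eigenvalues, we replace the M\"obius family by a family of maps whose energy matrices are scalar. Its infinitesimal generators are the fields
\[
 X_a=2a^\top+a^\perp=a-y_aY+a^\top,\qquad a\in\R^N .
\]
Note that $X_a\cdot Y=0$. The factor $2$ is chosen so that, by \eqref{eq:third},
\begin{equation}\label{eq:Xorth}
 \av{X_aY^\tp}=0 .
\end{equation}

\subsection{An energy-decreasing family}

\begin{lemma}\label{lem:index}
For all $a\in\R^N$,
\[
 \av{|\nabla X_a|^2-2|X_a|^2}=\Bigl(\frac{10-4k_0}N-2\Bigr)|a|^2 .
\]
The coefficient equals $-4/15$ on $\RP^2$ and $-1/3$ on the torus.
\end{lemma}

\begin{proof}
Assume $|a|=1$ and write $y=y_a$. In a local orthonormal frame,
$Y_{ij}=-\delta_{ij}Y+\mathrm{II}_{ij}$,
where the second fundamental form $\mathrm{II}$ is trace-free. Put $h_{ij}=a\cdot\mathrm{II}_{ij}$, so that $y_{ij}=-y\delta_{ij}+h_{ij}$. Differentiating $X_a=a-yY+\sum_jy_jY_j$ gives
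\[
 \nabla_iX_a=-2y_iY-2yY_i+\sum_jh_{ij}Y_j+\sum_jy_j\mathrm{II}_{ij}.
\]
By the Gauss equation,
$\sum_i|\sum_jy_j\mathrm{II}_{ij}|^2=(1-k_0)|\nabla y|^2$. Hence
\[
 |\nabla X_a|^2=(5-k_0)|\nabla y|^2+8y^2+|h|^2 .
\]
Bochner's formula gives
$\av{2y^2+|h|^2}=\av{4y^2-k_0|\nabla y|^2}$,
so $\av{|h|^2}=2(1-k_0)/N$. Therefore
$\av{|\nabla X_a|^2}=(20-4k_0)/N$.
Finally, $\av{|X_a|^2}=8/N+\nu=1+5/N$ by \eqref{eq:second}.
\end{proof}

\begin{proposition}\label{prop:family}
There are constants $r_0,C>0$ and a smooth family of maps $\Psi_a:M\to\Sph^{N-1}$, $|a|\leq r_0$, such that
\[
 \sup_M|\Psi_a-Y-X_a|\leq C|a|^2,\qquad
 \K(\Psi_a)=\frac{\mathcal E(a)}N\Id,\qquad
 \mathcal E(a)\leq2-\frac15|a|^2 .
\]
\end{proposition}

\begin{proof}
For a trace-free symmetric $N\times N$ matrix $B$, put
\[
 Z_B=BY-(Y\cdot BY)Y,\qquad
 \Psi_{a,B}=\frac{Y+X_a+Z_B}{\sqrt{1+|X_a+Z_B|^2}} .
\]
The map $\Psi_{a,B}$ takes values in $\Sph^{N-1}$ and depends smoothly on $(a,B)$. Let $G(a,B)$ be the trace-free part of $\K(\Psi_{a,B})$. By \eqref{eq:second}, $G(0,0)=0$.

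Since $\Delta Y=-2Y$, the derivative of $\K$ at $Y$ in a direction $X$ is $2\av{XY^\tp+YX^\tp}$. Thus $\partial_aG(0,0)=0$ by \eqref{eq:Xorth}, while
\[
 \tr\bigl(B\,\partial_BG(0,0)[B]\bigr)=4\av{Z_B\cdot BY}=4\av{|Z_B|^2}.
\]
If $Z_B$ vanishes identically, each $Y(p)$ is an eigenvector of $B$. The eigenvalue is continuous in $p$ and hence constant. Since $Y(M)$ spans $\R^N$ and $\tr B=0$, this forces $B=0$. So $\partial_BG(0,0)$ is invertible.

The implicit function theorem gives a smooth function $B(a)=O(|a|^2)$ with $G(a,B(a))=0$. Set $\Psi_a=\Psi_{a,B(a)}$ and $\mathcal E(a)=\tr\K(\Psi_a)$. The first two assertions follow.

For the third, let $X=X_a+Z_{B(a)}$. Then
\[
 \Psi_a=Y+X-\tfrac12|X|^2Y+O(|a|^3)\quad\text{in }C^1(M).
\]
Using $\Delta Y=-2Y$ and $X\cdot Y=0$, we find
\begin{align*}
 \mathcal E(a)
 &=2+4\av{Y\cdot(\Psi_a-Y)}+\av{|\nabla(\Psi_a-Y)|^2}\\
 &=2+\av{|\nabla X_a|^2-2|X_a|^2}+O(|a|^3).
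\end{align*}
Lemma~\ref{lem:index} gives the claim for small $r_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}
Let $m=m(g)$. By the last inequality in \eqref{eq:basic}, $Y(M)$ has diameter at most $\sqrt3$. So $y_a$ takes values in an interval of length $\sqrt3\,|a|$, and its variance with respect to $\mu$ is at most $\frac34|a|^2$. Therefore
\[
 \int_Ma\cdot X_a\,d\mu\geq\int_M\bigl(|a|^2-y_a^2\bigr)\,d\mu
 \geq\Bigl(\frac14-|m|^2\Bigr)|a|^2 .
\]
Put $r_1=\min\{1,r_0,1/(16C)\}$ and $\varepsilon=r_1/16$. These numbers do not depend on $g$. If $|m|\leq\varepsilon$ and $|a|=r_1$, then
\[
 a\cdot\int_M\Psi_a\,d\mu
 \geq-\varepsilon r_1+\Bigl(\frac14-\varepsilon^2\Bigr)r_1^2-Cr_1^3>0 .
\]
By Brouwer's theorem, $\int_M\Psi_a\,d\mu=0$ for some $a$ with $|a|<r_1$. Lemma~\ref{lem:rotation} and Proposition~\ref{prop:family} give
\[
 2\leq\frac{\mathcal E(a)}N\sum_{j=1}^Nx_j\leq\frac2N\sum_{j=1}^Nx_j ,
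\]
which is the required inequality.

Equality forces $a=0$ and $\Psi_a=Y$, and then $\varphi$ is constant by Lemma~\ref{lem:rotation}. The converse is immediate. \qed

\subsection{Proof of Corollary~\ref{cor:five}}
Choose $a$ satisfying \eqref{eq:center}. Lemma~\ref{lem:rotation} and \eqref{eq:identities} give $1\leq x_1(1-W)$. If $\bl_1(g)\geq12\pi-\delta$, then \eqref{eq:Wlower} yields
\[
 \frac{|a|^2}{10}\leq W\leq\frac{\delta}{12\pi}.
\]
Also $|m(g)|\leq\sup_M|Y-\Phi_a|$, and the right side tends to zero with $a$. So Theorem~\ref{thm:full} applies when $\delta$ is small.

Every isometry of $g=\varphi g_0$ is a conformal transformation of the round $\RP^2$, and hence is induced by an element of $SO(3)$. A subgroup of $SO(3)$ isomorphic to $A_4$ acts irreducibly on $\R^3$. The symmetric matrix $m(g)$ commutes with this subgroup, so it is scalar. Being trace-free, it vanishes, and Theorem~\ref{thm:full} applies again. \qed

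\end{document}
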